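\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\abar}{\overline{\mathsf{a}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Tr}{Tr}

\title{Evaluating the graph sums in the equivariant Euler characteristics of moduli spaces of curves and maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

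\begin{document}
\maketitle

\begin{abstract}
Kannan and Song expanded the $S_n$-equivariant Euler characteristic of $\Mbar_{g,n}$ in terms of moduli spaces of smooth curves, with coefficients $O(\Theta)$ defined as sums over connected graphs. We evaluate all of these coefficients, and show that their expansion and the Getzler--Kapranov formula imply each other. We determine exactly which coefficients are nonzero, give product formulas for trees, and reduce each higher loop number to finitely many constants. We also prove that computing $O(\Theta)$ is $\#\mathsf{P}$-hard when the loop number is unbounded. The same method gives a formula without graph sums for the equivariant Euler characteristics of spaces of stable maps, in all genera and degrees, to any projective variety with a linear $\C^*$-action having finitely many fixed points.
\end{abstract}

\section{Introduction}

For $2g-2+n>0$, the symmetric group $S_n$ acts on the moduli space $\M_{g,n}$ of smooth $n$-pointed complex curves of genus $g$, and on its compactification $\Mbar_{g,n}$ by stable curves. Write $\chi^{S_n}$ for the alternating sum of the Frobenius characteristics of the rational cohomology groups. It lies in the ring $\Lambda=\Q[p_1,p_2,\ldots]$ of symmetric functions. We study the relation between
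\[
\sfa:=\sum_{2g-2+n>0}\chi^{S_n}(\M_{g,n})\,t^{g-1}
\qquad\text{and}\qquad
\abar:=\sum_{2g-2+n>0}\chi^{S_n}(\Mbar_{g,n})\,t^{g-1}.
\]

For a partition $\mu$ with $\mu_i$ parts of size $i$, put $z_\mu=\prod_i i^{\mu_i}\mu_i!$ and $p_\mu^\perp=\prod_i(i\,\partial/\partial p_i)^{\mu_i}$. The Adams operation $\psi_k$ is the ring map with $p_i\mapsto p_{ki}$ and $t\mapsto t^k$. We regard a \emph{$2$-partition} as a finite multiset $\Theta=\{(k_v,\mu^v)\}_{v\in I}$, where $k_v\ge1$ and $\mu^v$ is a possibly empty partition. (In \cite{KS} the same data are recorded as the function taking $\mu$ to the partition formed by the $k_v$ with $\mu^v=\mu$.) We assume $I\neq\varnothing$ unless stated otherwise, and set
\[
D_\Theta(F):=\prod_{v\in I}\psi_{k_v}\big(p_{\mu^v}^\perp F\big),\qquad \|\Theta\|:=\sum_{v\in I}k_v|\mu^v|.
\]
Graphs are finite and may have loops and parallel edges, and their automorphisms act on vertices and half-edges. An automorphism $\sigma$ has \emph{type} $\Theta$ if its vertex orbits can be indexed by $I$ so that orbit $v$ has $k_v$ elements, and $\sigma^{k_v}$ permutes the half-edges at each of them with cycle type $\mu^v$. Let $\Aut^\Theta(G)$ be the set of such automorphisms of $G$. The main theorem of Kannan and Song (\cite[Theorem 1]{KS}, \cite[Theorem B]{KSlong}) is
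\begin{equation}\label{eq:KS}
\abar=\sum_\Theta O(\Theta)\,D_\Theta(\sfa)\,t^{\|\Theta\|/2},
\qquad\text{where}\quad
O(\Theta):=\sum_{G\text{ connected}}\frac{|\Aut^\Theta(G)|}{|\Aut(G)|}.
\end{equation}
The same coefficients appear in its refinement to virtual Hodge structures. Formula \eqref{eq:KS} leaves one graph enumeration problem for each $\Theta$, and our purpose is to solve these problems.

Each part $i$ of $\mu^v$ gives a \emph{dart} of \emph{length} $k_vi$ based at $v$. For $B\subset I$, let $m_j(B)$ be the number of darts of length $j$ based in $B$, and put $m_j=m_j(I)$. A \emph{folding} of $\Theta$ is a sequence $f=(f_j)_{j\ge1}$ of nonnegative integers such that $f_j=0$ for odd $j$ and
\[
e_j:=(m_j-f_j)/2
\]
is a nonnegative integer for all $j$. Given a folding, put
\[
\rho:=1-|I|+\sum_j e_j,\qquad \kappa:=\gcd\big(\{k_v: v\in I\}\cup\{j/2: f_j>0\}\big).
\]
With $\eta_m(y):=\sum_{e}\frac{m!}{2^e\,e!\,(m-2e)!}\,y^e$, define
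\begin{equation}\label{eq:N}
N(\Theta,f):=\prod_j j^{e_j}\cdot\prod_{\substack{\ell\mid\kappa\\ \ell\text{ prime}}}\big(1-\ell^{-\rho}\big)\cdot
\sum_{\cP}(-1)^{|\cP|-1}(|\cP|-1)!\prod_j\,[y^{e_j}]\prod_{B\in\cP}\eta_{m_j(B)}(y),
\end{equation}
where $\cP$ runs over the set partitions of $I$. Finally, if the pair $(k,\mu)$ occurs $\theta_{k,\mu}$ times in $\Theta$, put $z_\Theta:=\prod_{k,\mu}\theta_{k,\mu}!\,(kz_\mu)^{\theta_{k,\mu}}$.

\begin{thm}\label{thm:closed}
For every $2$-partition $\Theta$ we have $O(\Theta)=z_\Theta^{-1}\sum_f N(\Theta,f)$, where $f$ runs over the foldings of $\Theta$. Moreover,
\[
\abar=\sum_{\Theta,f}\frac{N(\Theta,f)}{z_\Theta}\,D_\Theta(\sfa)\,t^{\|\Theta\|/2},
\qquad
\sfa=\sum_{\Theta,f}(-1)^{\sum_j(e_j+f_j)}\frac{N(\Theta,f)}{z_\Theta}\,D_\Theta(\abar)\,t^{\|\Theta\|/2}.
\]
\end{thm}

In the proof we identify the operator in \eqref{eq:KS} with the operator in the formula of Getzler and Kapranov \cite[Theorem 8.13]{GK}. Each formula therefore follows from the other. Such a derivation was left open in \cite[\S1.1]{KS}.

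\subsection{The nonzero coefficients}

The sum in \eqref{eq:N} alternates, so it does not show which coefficients vanish. For a set $S$ of positive integers, join two elements of $I$ whenever they carry darts of a common length $j\notin S$. Let $c(S)$ be the number of connected components of the resulting graph on $I$.

\begin{thm}\label{thm:support}
We have $O(\Theta)\neq0$ if and only if the following three conditions hold:
\begin{enumerate}
\item $m_j$ is even for every odd $j$;
\item $c(S)\le 1+\sum_{j\in S}\lfloor m_j/2\rfloor$ for every set $S$;
\item if $\sum_j\lfloor m_j/2\rfloor=|I|-1$, then $\gcd\big(\{k_v:v\in I\}\cup\{j/2: m_j\text{ odd}\}\big)=1$.
\end{enumerate}
\end{thm}

In other words, Theorem \ref{thm:support} classifies the types of automorphisms of connected graphs. Write $[k;\mu]$ for a pair, and write multisets as products. The type $[1;1]^3[1;1\,2^4]$ satisfies conditions 1 and 3, and satisfies condition 2 for $S=\varnothing$ and $S=\{1,2\}$, but is excluded by $S=\{1\}$. The type $[2;2]$ fails only condition 3. Table \ref{tab} lists the coefficients that come from graphs with two edges.

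\begin{table}[h]
\centering
\def\arraystretch{1.3}
\begin{tabular}{|c|l|}
\hline
$O(\Theta)$ & $\Theta$\\ \hline
$1/2$ & $[1;1]^2[1;1^2]$,\quad $[1;2][2;1]$,\quad $[1;1][1;1^3]$,\quad $[1;1][1;1\,2]$,\quad $[2;1^2]$\\ \hline
$3/8$ & $[1;2^2]$\\ \hline
$1/4$ & $[1;1^2]^2$,\quad $[1;2]^2$,\quad $[1;1^2\,2]$,\quad $[1;4]$\\ \hline
$1/8$ & $[1;1^4]$\\ \hline
\end{tabular}
\caption{All nonzero coefficients with $\|\Theta\|=4$.}\label{tab}
\end{table}

\subsection{Fixed loop number}

Put $I_j=\{v\in I:k_v=j\}$ and $n_j=|I_j|$. The \emph{defect} of $\Theta$ is the sequence $\delta=(\delta_1,\delta_2,\ldots)$ with $\delta_j=m_j-2n_j$. A connected graph with an automorphism of type $\Theta$ has first Betti number
\[
b:=1+\tfrac12\sum_j j\,\delta_j,
\]
which we call the \emph{loop number} of $\Theta$. For fixed $b$ there are much shorter formulas than \eqref{eq:N}.

Let $d_v=\mu^v_1$ be the number of darts of length $k_v$ at $v$. For $U\subset I$, put $d_U=\prod_{v\in U}d_v$, and let $\varepsilon_s(U)$ be the $s$th elementary symmetric polynomial in the numbers $d_v-1$ for $v\in U$. Writing $x^{\overline s}=x(x+1)\cdots(x+s-1)$, define
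\[
W_c(U):=d_U\sum_{s=0}^{|U|}(|U|-s)!\,(c-1)^{\overline s}\,\varepsilon_s(U),\qquad T_j:=j^{n_j}W_0(I_j).
\]
Thus $T_j=1$ if $n_j=0$, and otherwise $T_j=j^{n_j}(n_j-1)!\,\big(2n_j-\sum_{v\in I_j}d_v\big)\,d_{I_j}$.

\begin{thm}\label{thm:loop}
Let $\Theta$ have defect $\delta$ and loop number $b$.
\begin{enumerate}
\item[(a)] If $\delta=(-2,0,0,\ldots)$, then
\[ z_\Theta O(\Theta)=(n_1-2)!\,d_{I_1}\prod_{j\ge2}T_j, \]
where $(n_1-2)!\,d_{I_1}$ is read as $1$ when $n_1=1$.
\item[(b)] If $\delta=(0,-1,0,\ldots)$, then
\[ z_\Theta O(\Theta)=2^{n_2-1}(n_2-1)!\,d_{I_2}\prod_{j\ne2}T_j. \]
\item[(c)] If $\delta=0$, put $k=\min_v k_v$, and let $[k=2]$ be $1$ if $k=2$ and $0$ otherwise. Then
\[
z_\Theta O(\Theta)=\frac{\varphi(k)\,k^{n_k-1}d_{I_k}}{2}
\Big((1+[k=2])\,n_k!-\sum_{s=2}^{n_k}(s-2)!\,(n_k-s)!\,\varepsilon_s(I_k)\Big)\prod_{j>k}T_j,
\]
where $\varphi$ is Euler's function.
\item[(d)] For every other $\delta$ and every folding $f$,
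\[
N(\Theta,f)=\sum_{K,\nu}N(\Xi,f)\prod_{v\in K}\prod_i\binom{\mu^v_i}{\nu^v_i}\prod_j j^{|I_j\setminus K|}\,W_{c_j}(I_j\setminus K).
\]
The sum is over nonempty $K\subset I$ and partitions $\nu^v\notin\{\varnothing,(1),(1^2)\}$ for $v\in K$, such that $\Xi=\{(k_v,\nu^v)\}_{v\in K}$ has defect $\delta$ and admits the folding $f$. Here $c_j=(m_j(\Xi)+f_j)/2$, where $m_j(\Xi)$ counts the darts of $\Xi$ of length $j$. Only terms with $\sum_{v\in K}k_v\le5b-3$ contribute, so each $b$ involves finitely many constants $N(\Xi,f)$.
\end{enumerate}
\end{thm}

Parts (a) and (b) cover all trees, so every coefficient in the expansion for curves of compact type has a product formula. One would like an equally efficient formula for all $\Theta$. The next theorem shows that there is none, unless every function in $\#\mathsf{P}$ is computable in polynomial time. Throughout, the integers $k_v$ and the parts of the $\mu^v$ are written in unary.

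\begin{thm}\label{thm:complexity}
\begin{enumerate}
\item[(a)] Whether $O(\Theta)\neq0$ can be decided in polynomial time.
\item[(b)] The number $O(\Theta)$ can be computed in time at most a function of $b$ times a fixed polynomial in the size of $\Theta$.
\item[(c)] Computing the integer $z_\Theta O(\Theta)$ is $\#\mathsf{P}$-complete under Turing reductions, even when every $k_v$ is $1$ and every $\mu^v$ has two parts.
\end{enumerate}
\end{thm}

Part (c) concerns individual coefficients. We make no claim about the complexity of $\chi^{S_n}(\Mbar_{g,n})$ itself.

Our proofs draw on several earlier ideas. The enumeration of possibly disconnected graphs with given valences by cycle indices goes back to Read \cite{Read}. Counts of invariant matchings of this kind underlie the equivariant Wick formula of \cite{GK} and the work of Borinsky and Vogtmann \cite{BV}. Diaconu \cite{Diaconu} developed a genus expansion of the formula of \cite{GK}, and \cite{KSlong} already interprets \eqref{eq:KS} as an expansion of it. We reconstruct a graph from its quotient by voltage assignments \cite{GT}. The resulting product over primes in \eqref{eq:N} has counterparts in Gorsky's formula for $\sfa$ \cite{Gorsky} and in the orbigraph sums of Chan, Faber, Galatius and Payne \cite{CFGP}. Theorem \ref{thm:support} rests on a theorem of Nash-Williams \cite{NW}; related criteria for edge-colored forests appear in \cite{HM,CLMNS}. Trees fixed by a permutation, without conditions on valences, were counted by Labelle \cite{Labelle}. Theorem \ref{thm:loop}(d) is an equivariant form of Wright's reduction to kernels \cite{Wright}. Theorem \ref{thm:complexity}(c) uses the hardness of counting Eulerian circuits, due to Brightwell and Winkler \cite{BW}.

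\subsection{Moduli spaces of stable maps}\label{sec:intromaps}

Let $X\subset\PP^N$ be a closed subvariety, possibly singular, which is preserved by a linear action of $T=\C^*$, and assume that $X^T$ is finite. For $0\neq\beta\in H_2(X;\Z)$ put
\[
\abar_{X,\beta}:=\sum_{g,n\ge0}\chi^{S_n}(\Mbar_{g,n}(X,\beta))\,t^{g-1},\qquad
\abar_\dagger:=\abar+(h_1+h_2)\,t^{-1},
\]
where $h_n$ is the complete homogeneous symmetric function. Kannan and Song express $\abar_{X,\beta}$ as a graph sum when $X=\PP^r$ \cite[Theorem 2]{KS}, and more generally when there are finitely many invariant curves, all of them smooth \cite[Theorem C]{KSlong}. We remove the hypothesis on invariant curves and evaluate the graph sum.

The one-dimensional $T$-orbits in $X$ are parametrized by finitely many connected varieties $Y_\alpha$, constructed in \S\ref{sec:maps}. The orbits in $Y_\alpha$ have common limits $x^0_\alpha\neq x^\infty_\alpha$ at $0$ and $\infty$, and their closures have a common class $\gamma_\alpha$. For $x,x'\in X^T$, set
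\[
w_{xx'}:=t\sum_{\alpha\,:\,(x^0_\alpha,x^\infty_\alpha)=(x,x')}\chi(Y_\alpha)\,\frac{q^{\gamma_\alpha}}{1-q^{\gamma_\alpha}},
\qquad\text{with }\psi_k(q^\gamma)=q^{k\gamma}.
\]
Let $\Exp(F)=\exp\big(\sum_k\psi_k(F)/k\big)$, and let $\Log$ be its inverse. For each $x\in X^T$, let $p^x=(p^x_1,p^x_2,\ldots)$ be a separate copy of the power sums.

\begin{thm}\label{thm:maps}
We have
\[
|X^T|\,\abar_\dagger+\sum_{\beta\ne0}\abar_{X,\beta}\,q^\beta=
\Log\Bigg(\exp\Big(\sum_{j\ge1}\sum_{x,x'}j\,\psi_j(w_{xx'})\frac{\partial^2}{\partial p^x_j\,\partial p^{x'}_j}\Big)
\prod_{x\in X^T}\Exp(\abar_\dagger)(p^x)\,\bigg|_{p^x=p}\Bigg).
\]
\end{thm}

The theorem applies, for example, to Hilbert schemes of points on smooth projective toric surfaces, where invariant curves can move in families. For projective space the extra alphabets can be eliminated. Define
\begin{equation}\label{eq:F}
\Delta_w:=\sum_{j\ge1}\psi_j(w)\Big(\frac j2\frac{\partial^2}{\partial p_j^2}+\frac{\partial}{\partial p_{2j}}\Big),
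\qquad
\cF_w(F):=\Log\big(\exp(\Delta_w)\Exp(F)\big).
\end{equation}
In this notation the Getzler--Kapranov formula reads $\abar=\cF_t(\sfa)$.

\begin{cor}\label{cor:Pr}
With $w=tq/(1-q)$, we have
\[
\sum_{d\ge1}\abar_{\PP^r,d}\,q^d=\cF_w\big((r+1)\,\cF_{-w}(\abar_\dagger)\big)-(r+1)\,\abar_\dagger .
\]
\end{cor}

Formulas for $\PP^r$ without graph sums were previously given in genus zero \cite{GeP} and genus one \cite{KSone}. We begin the proofs by replacing sums over graphs with counts of involutions.

\section{Gluings and their quotients}

Fix $\Theta$. Let $V$ be the disjoint union of the sets $\Z/k_v$ for $v\in I$. Let $H$ be the disjoint union of one copy of $\Z/j$ for each dart of length $j$, mapped to $V$ by reduction to the copy of $\Z/k_v$ at its base. Adding $1$ defines an automorphism $\tau$ of $H\to V$ of type $\Theta$. We identify the darts with the $\tau$-orbits in $H$.

\begin{defn}
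A \textbf{gluing} is a fixed-point-free involution $\iota$ of $H$ which commutes with $\tau$. It defines a graph $G_\iota$ with vertex set $V$, half-edge set $H$ and automorphism $\tau$. We call $\iota$ \textbf{connected} if $G_\iota$ is connected.
\end{defn}

\begin{lem}\label{lem:orbit}
Let $\omega$ be an isomorphism invariant of pairs $(G,\sigma)$ with $\sigma\in\Aut(G)$, valued in a $\Q$-vector space. Summing over all graphs, connected or not, we have
\[
\sum_G\frac1{|\Aut(G)|}\sum_{\sigma\in\Aut^\Theta(G)}\omega(G,\sigma)=\frac1{z_\Theta}\sum_{\iota}\omega(G_\iota,\tau).
\]
In particular, $z_\Theta O(\Theta)$ is the number of connected gluings.
\end{lem}

\begin{proof}
The group $\bbS=\Aut(H\to V)$ acts by conjugation on the set of all fixed-point-free involutions of $H$. Its orbits are the isomorphism classes of graphs with the given valences, and its stabilizers are their automorphism groups. The left side is therefore $|\bbS|^{-1}$ times the sum of $\omega$ over commuting pairs consisting of such an involution and an element $\sigma\in\bbS$ of type $\Theta$. The group $\bbS$ is a product of wreath products of symmetric groups. Its elements of type $\Theta$ form one conjugacy class, of size $|\bbS|/z_\Theta$ \cite[Ch.~I, App.~B]{Macdonald}.
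\end{proof}

\subsection{Counting connected gluings}

\begin{defn}
A \textbf{matching} $M$ is a set of disjoint pairs of darts, where the two darts in a pair have equal length. Its \textbf{quotient graph} $Q_M$ has vertex set $I$ and one edge for each pair, joining the bases of its darts.
\end{defn}

A gluing permutes the darts and so induces a matching. An unmatched dart is preserved by $\iota$. Its length $j$ must then be even, and $\iota$ acts on it as $\tau^{j/2}$. We call such a dart \emph{folded}. The numbers $f_j$ of folded darts of length $j$ form a folding, and there are $e_j$ pairs of length $j$.

\begin{lem}\label{lem:voltage}
Let $f$ be a folding, and let $M$ be a matching with $e_j$ pairs of length $j$. Exactly $\prod_j j^{e_j}$ gluings induce $M$. If $Q_M$ is disconnected, none of them is connected. Otherwise the proportion which are connected is $\prod_{\ell\mid\kappa}(1-\ell^{-\rho})$, where $\ell$ runs over primes.
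\end{lem}

\begin{proof}
Orient the edges of $Q_M$. On a pair of length $j$, the involution $\iota$ takes the first dart to the second by $x\mapsto x+\xi$, where $\xi\in\Z/j$ is arbitrary. On folded darts there is no choice. This proves the first claim, and the second is clear.

Suppose $Q_M$ is connected. Then $\langle\tau\rangle$ is transitive on the components of $G_\iota$. Hence $G_\iota$ is disconnected if and only if, for some prime $\ell$, there is a map $\gamma:V\to\Z/\ell$ which is constant along edges and satisfies $\gamma\circ\tau=\gamma+1$. The last equation means that $\ell$ divides every $k_v$ and that $\gamma(x)=x+\gamma_v$ on $\Z/k_v$. Such a map is constant along the edges of a folded dart of length $j$ exactly when $\ell\mid j/2$. It is constant along the edges of a pair directed from $v$ to $v'$ exactly when $\xi\equiv\gamma_v-\gamma_{v'}\pmod\ell$.

Thus $\gamma$ exists if and only if $\ell\mid\kappa$ and the cochain $\xi$ is a coboundary modulo $\ell$. Since $\kappa$ divides every length, the reductions of a uniformly random $\xi$ modulo the primes dividing $\kappa$ are uniform and independent. The lemma follows because $H^1(Q_M;\Z/\ell)$ has order $\ell^\rho$.
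\end{proof}

\begin{prop}\label{prop:count}
The number of connected gluings with folding $f$ is $N(\Theta,f)$.
\end{prop}

\begin{proof}
The coefficient of $y^e$ in $\eta_m(y)$ counts sets of $e$ disjoint pairs in an $m$-element set. So $\prod_j[y^{e_j}]\prod_{B\in\cP}\eta_{m_j(B)}(y)$ counts the matchings with $e_j$ pairs of length $j$ for which the components of $Q_M$ refine $\cP$. By M\"obius inversion in the lattice of set partitions, the sum over $\cP$ in \eqref{eq:N} counts those for which $Q_M$ is connected. Now apply Lemma \ref{lem:voltage}.
\end{proof}

\subsection{Comparison with the Getzler--Kapranov formula}\label{sec:GK}

Adjoin finitely many variables $q_\alpha$ to $\Lambda[t^{\pm1}]$, with $\psi_k(q_\alpha)=q_\alpha^k$. Set $\deg p_i=i$ and $\deg q_\alpha=2$, and let $\deg t$ be either $2$ or $1/2$. Let $A$ be the degree completion of this ring, and let $A_+$ consist of the series whose terms all have positive degree. Then $\Exp:A_+\to1+A_+$ is a bijection. We have $\sfa,\abar\in A_+$ when $\deg t=2$, and $\abar_\dagger\in A_+$ when $\deg t=1/2$.

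An \emph{edge weight} is a series $w\in A$ which does not involve the $p_i$ and has no terms of degree less than $2$. The operator $\Delta_w$ lowers the degree in the $p_i$ and does not lower the total degree, so \eqref{eq:F} defines a map $\cF_w:A_+\to A_+$. The operators $\Delta_w$ commute and are additive in $w$. Hence
\begin{equation}\label{eq:group}
\cF_w\circ\cF_{w'}=\cF_{w+w'}.
\end{equation}

\begin{prop}\label{prop:GK}
For $F\in A_+$ and any edge weight $w$,
\[
\cF_w(F)=\sum_{\Theta,f}\frac{N(\Theta,f)}{z_\Theta}\,D_\Theta(F)\prod_j\psi_j(w)^{e_j+f_{2j}}.
\]
\end{prop}

\begin{proof}
For $\sigma\in\Aut^\Theta(G)$, put $\omega(G,\sigma)=D_\Theta(F)\prod_o\psi_{|o|}(w)$, where $o$ runs over the $\sigma$-orbits of edges. Let $Z$ be the sum of $\omega(G,\sigma)/|\Aut(G)|$ over all $G$ and $\sigma$, including the empty graph. Let $Z^{\mathrm c}$ be the sum over connected $G$.

These sums converge. Indeed, the edge weights contribute degree at least $\|\Theta\|$, which is the degree lost by skewing. So a term of bounded degree involves boundedly many vertices and only finitely many terms of $F$, and the latter bounds the valences. By Lemma \ref{lem:orbit} and Proposition \ref{prop:count}, the right side of the proposition is $Z^{\mathrm c}$.

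We first show that $Z=\Exp(Z^{\mathrm c})$. The series $Z$ is the sum of $\omega(G,\sigma)/|\Aut(G,\sigma)|$ over isomorphism classes of pairs. Every pair is uniquely a disjoint union of pairs in which $\sigma$ permutes the components cyclically, and $\omega$ is multiplicative. A cyclic pair with $k$ components corresponds, up to isomorphism, to a connected pair $(G_0,\sigma^k|_{G_0})$. It has $k$ times as many automorphisms as that pair, and its weight is obtained by applying $\psi_k$. The exponential formula gives $Z=\exp\big(\sum_k\psi_k(Z^{\mathrm c})/k\big)$.

Next, let $u=(u_1,u_2,\ldots)$ be new variables. Taylor's formula gives
\begin{equation}\label{eq:taylor}
\Exp(F)(p+u)=\exp\Big(\sum_{k,\mu}\frac{\psi_k(p_\mu^\perp F)}{kz_\mu}\prod_i u_{ki}^{\mu_i}\Big)
=\sum_\Theta\frac{D_\Theta(F)}{z_\Theta}\prod_j u_j^{m_j},
\end{equation}
where the empty $\Theta$ is included. Apply $\exp(\Delta_w)$ in the variables $u$, and then set $u=0$. The left side becomes $\exp(\Delta_w)\Exp(F)$. The monomial $\prod_j u_j^{m_j}$ becomes
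\[
\sum_f\prod_j\frac{m_j!\,j^{e_j}}{2^{e_j}\,e_j!\,f_j!}\,\psi_j(w)^{e_j+f_{2j}}.
\]
By the first claim of Lemma \ref{lem:voltage}, this is the sum of $\prod_o\psi_{|o|}(w)$ over all gluings. Lemma \ref{lem:orbit} now gives $\exp(\Delta_w)\Exp(F)=Z=\Exp(Z^{\mathrm c})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
The formula for $O(\Theta)$ follows from Lemma \ref{lem:orbit} and Proposition \ref{prop:count}. Take $\deg t=2$. Proposition \ref{prop:GK} then shows that $\cF_t(F)=\sum_\Theta O(\Theta)D_\Theta(F)t^{\|\Theta\|/2}$ for all $F\in A_+$. So \eqref{eq:KS} is equivalent to $\abar=\cF_t(\sfa)$, and either one gives the expansion of $\abar$. By \eqref{eq:group} we have $\sfa=\cF_{-t}(\abar)$. Since $\psi_j(-t)=-t^j$, Proposition \ref{prop:GK} gives the expansion of $\sfa$.
\end{proof}

\subsection{Existence of connected gluings}\label{sec:support}

Let $\Gamma$ be a graph and $r:V(\Gamma)\to\Z_{>0}$. An \emph{$r$-detachment} of $\Gamma$ is obtained by splitting each vertex $x$ into $r(x)$ pieces and distributing the half-edges at $x$ among them. Nash-Williams \cite{NW} proved that a connected $r$-detachment exists if and only if every $R\subset V(\Gamma)$ satisfies
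\begin{equation}\label{eq:NW}
\sum_{x\in R}r(x)+\#\{\text{components of }\Gamma-R\}\le1+\#\{\text{edges with an end in }R\}.
\end{equation}

\begin{prop}\label{prop:exist}
Let $f$ be a folding. There is a matching $M$ with $e_j$ pairs of length $j$ and with $Q_M$ connected if and only if $c(S)\le1+\sum_{j\in S}e_j$ for every $S$.
\end{prop}

\begin{proof}
Deleting from $Q_M$ the edges with lengths in $S$ leaves at least $c(S)$ components. This proves necessity.

For sufficiency, put $J=\{j:m_j>0\}$. Let $\Gamma$ be the bipartite graph on $I\sqcup J$ with one edge for each dart, joining its base to its length. For $S\subset J$, the graph $\Gamma-S$ has $c(S)$ components. Set $r=1$ on $I$ and $r(j)=m_j-e_j$ on $J$. For $R=S\subset J$, inequality \eqref{eq:NW} is our hypothesis. If $v\in I\setminus R$ has valence $a$ in $\Gamma-R$, then adding $v$ to $R$ increases the left side of \eqref{eq:NW} by at most $1+(a-1)$ and the right side by $a$. So \eqref{eq:NW} holds for all $R$.

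Choose a connected $r$-detachment which minimizes the sum of the squares of the valences. The pieces of $j\in J$ have positive valence, with average $m_j/(m_j-e_j)\le2$. If one piece $P$ had valence at least $3$, another piece $P'$ would have valence $1$. Choose a path from $P$ to $P'$, and move to $P'$ a half-edge at $P$ which is not on this path. The graph stays connected and the sum of squares drops, a contradiction. So all pieces of $j$ have valence $1$ or $2$, and exactly $e_j$ have valence $2$. These pieces define the required matching.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:support}]
Suppose there is a connected gluing, with folding $f$. Condition 1 holds because a folding exists. Condition 2 follows from Proposition \ref{prop:exist}, since $e_j\le\lfloor m_j/2\rfloor$. Connectedness of $Q_M$ gives $\rho\ge0$. If $\sum_j\lfloor m_j/2\rfloor=|I|-1$, this forces $e_j=\lfloor m_j/2\rfloor$ for all $j$ and $\rho=0$. Lemma \ref{lem:voltage} then gives $\kappa=1$, which is condition 3.

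Conversely, assume the three conditions. By condition 1, there is a folding with $e_j=\lfloor m_j/2\rfloor$. By condition 2 and Proposition \ref{prop:exist}, it admits a matching with $Q_M$ connected. By condition 3, either $\rho>0$ or $\kappa=1$. Lemma \ref{lem:voltage} therefore provides a connected gluing.
\end{proof}

\section{Trees, kernels and Eulerian circuits}

\subsection{Attaching trees}

Let $U\subset I_j$. Consider the darts of length $j$ based in $U$, together with $R=2|U|-\sum_{v\in U}d_v\ge0$ further darts, called \emph{roots}. A \emph{forest} on $U$ consists of a \emph{parent dart} at each $v\in U$, together with a bijection from the parent darts to the $|U|$ remaining darts. We require that repeatedly passing from a vertex to the partner of its parent dart always leads to a root.

\begin{lem}\label{lem:forest}
There are $W_0(U)$ forests on $U$. Moreover, for any numbers $a_0,a_1,\ldots$, with $a_{-1}=0$,
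\begin{equation}\label{eq:telescope}
\sum_{P\subset U}a_{|P|}\prod_{v\in P}d_v(d_v-1)\cdot W_0(U\setminus P)=d_U\sum_{s=0}^{|U|}(|U|-s)!\,(a_s-s\,a_{s-1})\,\varepsilon_s(U).
\end{equation}
\end{lem}

\begin{proof}
Put $u=|U|$. The case $u=0$ is trivial, so let $u\ge1$. There are $d_U$ choices of parent darts, and we claim that each extends to $R\,(u-1)!$ forests. If $R=u$, all $u!$ bijections are allowed. If $R<u$, choose a non-parent dart at some $v\in U$. Its partner must be the parent dart of one of the $u-1$ other vertices. Merging that vertex with $v$ gives the same problem with $u-1$ vertices and $R$ roots. The claim follows by induction, and $d_U\,R\,(u-1)!=W_0(U)$.

For $|P|=s<u$ we have $W_0(U\setminus P)=d_{U\setminus P}\big((u-s)!-(u-s-1)!\,\varepsilon_1(U\setminus P)\big)$. Also
\[
\sum_{|P|=s}\varepsilon_1(U\setminus P)\prod_{v\in P}(d_v-1)=(s+1)\,\varepsilon_{s+1}(U).
\]
Substituting these two identities gives \eqref{eq:telescope}.
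\end{proof}

\begin{lem}\label{lem:attach}
Let $G_0$ be a connected $\tau$-invariant graph whose vertices are the orbits in a nonempty set $K_0\subset I$, and whose half-edges are some of the darts based in $K_0$. If the type of $\tau|_{G_0}$ has defect $\delta$, then the number of gluings of $\Theta$ obtained by attaching trees to $G_0$ is
\[
\prod_j j^{|I_j\setminus K_0|}\,W_0(I_j\setminus K_0).
\]
Otherwise there are none.
\end{lem}

\begin{proof}
In such a gluing, every vertex outside $G_0$ has a unique half-edge pointing towards $G_0$. It has the same stabilizer as the vertex, so these half-edges form a dart of length $k_v$ at each $v\notin K_0$. Every edge outside $G_0$ contains exactly one of them. So each $v\in I_j\setminus K_0$ accounts for two darts of length $j$, and the defects agree. We also obtain a forest on each $I_j\setminus K_0$. Its roots are the darts of length $j$ which are neither in $G_0$ nor based in $I_j\setminus K_0$.

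Conversely, if the defects agree, then the number of these roots is the one required in Lemma \ref{lem:forest}. Choose a forest for each $j$, and one of the $j$ equivariant bijections for each of its pairs. A root of length $j$ is based either in $K_0$ or at some $v$ with $k_v<j$. By induction on $j$, following parent half-edges leads from any vertex to $G_0$. So the resulting graph is $G_0$ with trees attached. The two constructions are mutually inverse, and Lemma \ref{lem:forest} gives the count.
\end{proof}

\subsection{The kernel of a gluing}

\begin{proof}[Proof of Theorem \ref{thm:loop}]
We count connected gluings. There are none if $b<0$.

\emph{Trees.} Suppose $b=0$. An automorphism of a tree fixes a vertex or reverses an edge. Taking this vertex or edge as $G_0$ in Lemma \ref{lem:attach} gives $\delta=(-2,0,\ldots)$ in the first case and $\delta=(0,-1,0,\ldots)$ in the second.

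In (a) we have $\sum_{v\in I_1}d_v=2n_1-2$, so $n_1\ge1$. Fix $v_0\in I_1$ and let $G_0$ be this single vertex. The count is $W_0(I_1\setminus\{v_0\})\prod_{j\ge2}T_j$. The first factor is $1$ if $n_1=1$. Otherwise there are $d_{v_0}$ roots, and it equals $(n_1-2)!\,d_{I_1}$.

In (b) the reversed edge is unique, and it is a dart of length $2$ at some $v\in I_2$. The count is
\[
2^{n_2-1}\sum_{v\in I_2}d_v\,W_0(I_2\setminus\{v\})\prod_{j\ne2}T_j .
\]
If $n_1>0$, then $\delta_1=0$ gives $T_1=0$, and (b) holds. If $n_1=0$, then $\sum_{v\in I_2}d_v=2n_2-1$. The sum over $v$ is then $1$ when $n_2=1$. For $n_2\ge2$ it is $(n_2-2)!\,d_{I_2}\sum_{v\in I_2}(d_v-1)=(n_2-1)!\,d_{I_2}$. This proves (b).

\emph{Cores.} Suppose $b\ge1$. The \emph{core} of a connected gluing is the subgraph left after repeatedly deleting vertices of valence one. It is $\tau$-invariant, and it has defect $\delta$ by Lemma \ref{lem:attach}. Call a vertex of the core \emph{passing} if it has valence two in the core and its stabilizer fixes both of these half-edges. Call it \emph{essential} otherwise. The two halves of an edge have the same stabilizer, and so do a passing vertex and its two half-edges.

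If every vertex of the core is passing, then $\delta=0$. Suppose instead that $b=1$ and there is an essential vertex. Then some power of $\tau$ acts on the core, which is a cycle, as a reflection fixing that vertex. So $\tau$ itself acts as this reflection. It fixes at most two vertices of the core and no half-edge, and hence $\delta_1<0$. Thus $\delta=0$ if and only if every vertex of the core is passing.

\emph{The case $\delta=0$.} All vertex orbits of the core have the same length. This length divides every $k_v$, so it is $k$. The core therefore uses a nonempty set $P\subset I_k$ and two darts of length $k$ at each $v\in P$. Put $s=|P|$. The quotient graph of the core is either a cycle, or a path with a folded dart at each end.

There are $\frac12(s-1)!\prod_{v\in P}d_v(d_v-1)$ cycles, and by Lemma \ref{lem:voltage} each has $k^{s-1}\varphi(k)$ connected lifts. For even $k$ there are $\frac12s!\prod_{v\in P}d_v(d_v-1)$ paths. A path has $\rho=0$ and $\kappa=k/2$, so it has $2^{s-1}$ connected lifts if $k=2$ and none otherwise. Now apply Lemma \ref{lem:attach}, and then \eqref{eq:telescope} with $a_0=0$ and $a_s=\frac12\big((s-1)!+[k=2]\,s!\big)$ for $s\ge1$. Here $a_s-sa_{s-1}=-\frac12(s-2)!$ for $s\ge2$. All darts of length $k$ are based in $I_k$, so $\varepsilon_1(I_k)=n_k$. This gives (c).

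\emph{The remaining cases.} If $b\le0$, there are no connected gluings, and the sum in (d) is empty because every allowed $\Xi$ has positive loop number. So let $b\ge1$ and $\delta\neq0$. Suppressing the passing vertices of the core gives a connected graph, the \emph{kernel}. It is a gluing of a $2$-partition $\Xi=\{(k_v,\nu^v)\}_{v\in K}$, where $K$ is the set of essential orbits and $\nu^v\notin\{\varnothing,(1),(1^2)\}$. Suppressing an orbit of length $j$ lowers $n_j$ by one and $m_j$ by two, so $\Xi$ has defect $\delta$. Given $K$ and $\nu$, the darts of the kernel can be chosen in $\prod_{v,i}\binom{\mu_i^v}{\nu_i^v}$ ways.

Consider an edge of the kernel whose half-edges lie in darts of length $j$. It is a path in the core, and each passing vertex on it has orbit length $j$. If no power of $\tau$ reverses the path, these vertices lie in distinct orbits. Otherwise $\tau^{j/2}$ reverses the path and fixes no passing vertex. It then reverses the middle edge, and the passing vertices on either half of the path lie in distinct orbits. Edges outside the core are never reversed. It follows that the kernel has the same folding $f$ as the whole gluing. Its darts of length $j$ form $c_j$ orbits of edges.

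Fix the kernel, and choose a starting dart in each of its edge orbits. A core with this kernel is specified uniquely by the following free choices for each $j$:
\begin{itemize}
\item a subset $P\subset I_j\setminus K$, distributed into $c_j$ ordered lists in one of $c_j^{\overline{|P|}}$ ways;
\item an incoming and an outgoing dart of length $j$ at each $v\in P$, in $d_v(d_v-1)$ ways;
\item for each $v\in P$, one of the $j$ equivariant bijections from its incoming dart to the preceding dart.
\end{itemize}
The last outgoing dart of each list is then either folded, or attached in the unique way that reproduces the given edge of the kernel. Now apply Lemma \ref{lem:attach}, and then \eqref{eq:telescope} with $a_s=c_j^{\overline s}$. Since $c^{\overline s}-s\,c^{\overline{s-1}}=(c-1)^{\overline s}$, we obtain the formula in (d).

It remains to bound the kernel. For $b=1$ we saw that it has at most two vertices. For $b\ge2$, the core has at most $2b-2$ vertices of valence at least three, joined by at most $3b-3$ paths. An essential vertex of valence two is fixed by an automorphism which reverses its path, so it is the midpoint of that path. In both cases $\sum_{v\in K}k_v\le5b-3$. Since $\|\Xi\|=2\big(b-1+\sum_{v\in K}k_v\big)$, only finitely many $\Xi$ occur for each $b$.
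\end{proof}

\subsection{The complexity of the coefficients}

\begin{proof}[Proof of Theorem \ref{thm:complexity}]
(a) Only condition 2 of Theorem \ref{thm:support} needs discussion. Let $\Gamma$ and $J$ be as in the proof of Proposition \ref{prop:exist}. For $S\subset J$, the edges meeting $J\setminus S$ have rank $|I|+|J\setminus S|-c(S)$ in the cycle matroid of $\Gamma$. Hence $S\mapsto\sum_{j\in S}\lfloor m_j/2\rfloor-c(S)$ is submodular. Submodular functions can be minimized in polynomial time \cite{GLS}.

(b) Parts (a)--(c) of Theorem \ref{thm:loop} can be evaluated directly. In part (d), the number of relevant pairs $(\Xi,f)$ and the cost of computing $N(\Xi,f)$ from \eqref{eq:N} are bounded in terms of $b$. Fix such a pair and introduce variables $\xi_\nu$. Let $\xi^{\Xi,j}$ be the product of the $\xi_\nu$ over the pairs $(j,\nu)$ of $\Xi$, with multiplicity, and put $u_j=n_j-\deg\xi^{\Xi,j}$. The coefficient of $N(\Xi,f)$ in (d) is
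\[
\prod_j j^{u_j}\sum_{s=0}^{u_j}(u_j-s)!\,(c_j-1)^{\overline s}\;[y^s\xi^{\Xi,j}]\prod_{v\in I_j}\Big(d_v+d_v(d_v-1)\,y+\sum_\nu\xi_\nu\prod_i\binom{\mu^v_i}{\nu_i}\Big).
\]
While expanding the inner product we need only keep the monomials in the $\xi_\nu$ which divide $\xi^{\Xi,j}$. There are at most $2^{5b}$ of them, which gives the claimed bound.

(c) By Lemma \ref{lem:orbit}, the function $z_\Theta O(\Theta)$ lies in $\#\mathsf{P}$. Let $\Gamma$ be a connected simple graph with all valences positive and even, and name its vertices $1,3,5,\ldots$. Define $\Theta$ by taking $I=E(\Gamma)$, setting $k_v=1$, and letting the two parts of $\mu^v$ be the endpoints of the edge $v$. The size of $\Theta$ is polynomial in that of $\Gamma$.

The darts of length $j$ are the half-edges of $\Gamma$ at the vertex $j$. All lengths are odd, so the only folding is $f=0$. A matching with no unmatched darts pairs off the half-edges at each vertex of $\Gamma$, and so decomposes $E(\Gamma)$ into closed trails. Its quotient graph is connected exactly when there is a single trail. Since $\kappa=1$, Lemma \ref{lem:voltage} gives
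\[
z_\Theta O(\Theta)=\mathrm{Eul}(\Gamma)\prod_{j\in V(\Gamma)}j^{\mathrm{val}(j)/2},
\]
where $\mathrm{Eul}(\Gamma)$ counts Eulerian circuits up to reversal and choice of starting point. Computing $\mathrm{Eul}(\Gamma)$ is $\#\mathsf{P}$-complete \cite{BW}.
\end{proof}

\section{Torus-fixed stable maps}\label{sec:maps}

Let $X\subset\PP^N$ be as in \S\ref{sec:intromaps}. We first construct the varieties $Y_\alpha$. Choose coordinates in which $T$ acts with weights $\lambda_0,\ldots,\lambda_N$. Let $L\subset\{0,\ldots,N\}$ be a set on which the weights are not constant, and let $U_L$ be the torus of points whose nonzero coordinates are exactly those in $L$. For $i\in L$, let $a_i$ be the numbers $\lambda_i-\min_L\lambda$ divided by their greatest common divisor. The $T$-orbits in $U_L$ are the cosets of the subtorus $z\mapsto[z^{a_i}]$. Choose a complementary subtorus $U'_L$. Let $Y_\alpha$ run over the connected components of all the varieties $X\cap U'_L$.

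Every one-dimensional orbit in $X$ contains exactly one point of $\bigsqcup_\alpha Y_\alpha$. The map $(y,z)\mapsto[z^{a_i}y_i]$ extends to a morphism $Y_\alpha\times\PP^1\to X$, which for each $y$ is the normalization of the orbit closure. Since $Y_\alpha$ is connected and $X^T$ is finite, the class $\gamma_\alpha$ and the images $x^0_\alpha$ and $x^\infty_\alpha$ of $0$ and $\infty$ do not depend on $y$. These two points lie in different weight spaces, so they are distinct. In particular $w_{xx}=0$.

\begin{proof}[Proof of Theorem \ref{thm:maps}]
We work with coarse moduli spaces, and in the ring $A$ of \S\ref{sec:GK} with $\deg t=1/2$, writing $q_\alpha$ for $q^{\gamma_\alpha}$. We use two standard facts about complex varieties. The trace of a finite-order automorphism on compactly supported cohomology is the Euler characteristic of its fixed locus, and a $T$-variety has the same Euler characteristic as its $T$-fixed locus. It follows that $\Mbar_{g,n}(X,\beta)$ and its $T$-fixed locus have the same $\chi^{S_n}$. It also follows that equivariant bijective morphisms preserve these traces.

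We describe the fixed locus following \cite{Kontsevich,GrP}. Let $\phi:C\to X$ be a fixed stable map with $\beta\ne0$. Its image is invariant, and so is a union of orbit closures. The images of the nodes, markings, contracted components and ramification points form a finite invariant set, which must lie in $X^T$. So each noncontracted component is a cover $z\mapsto z^d$ of the normalization of an orbit closure, with special points only at $0$ and $\infty$. Conversely, every such map is fixed.

Associate to $\phi$ a connected labelled graph $\mathbf G$. Its vertices are the connected components of $\phi^{-1}(X^T)$, labelled by their images. Its edges are the noncontracted components of $C$, labelled by pairs $(\alpha,d)$. Put $Y_{\mathbf G}=\prod_e Y_{\alpha(e)}$. Let $Z_{\mathbf G,g,n}$ be the disjoint union of the products $\prod_v\Mbar_{g_v,H_v\sqcup L_v}$ over all distributions $(L_v)$ of the markings and all genera with $\sum_v(g_v-1)+|E(\mathbf G)|=g-1$. Here $H_v$ is the set of half-edges at $v$, and $\Mbar_{0,1}$ and $\Mbar_{0,2}$ are points. Gluing curves gives an $S_n$-equivariant bijective morphism
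\[
\bigsqcup_{\mathbf G}\,(Z_{\mathbf G,g,n}\times Y_{\mathbf G})/\Aut(\mathbf G)\longrightarrow\Mbar_{g,n}(X,\beta)^T,
\]
where $\mathbf G$ runs over the finitely many labelled graphs with $\sum_e d(e)\gamma_{\alpha(e)}=\beta$.

Traces on a quotient are computed by averaging over $\sigma\in\Aut(\mathbf G)$. The trace of $\sigma$ on $H_c^*(Y_{\mathbf G})$ has one factor $\chi(Y_\alpha)$ for each orbit of edges. If $\sigma$ has type $\Theta$, then
\[
\sum_{g,n}\frac{t^{g-1}}{n!}\sum_{\pi\in S_n}\Tr\big((\sigma,\pi)\mid H^*(Z_{\mathbf G,g,n})\big)\,p_\pi=t^{|E(\mathbf G)|}D_\Theta(\abar_\dagger),
\]
where traces are graded and $p_\pi$ is the power sum of the cycle type of $\pi$. This is the trace formula behind \eqref{eq:KS}; see \cite[Lemma 2 and Proposition 1]{KS}. Indeed, by the K\"unneth formula the left side factors over vertex orbits. A fixed vertex whose half-edges are permuted with type $\mu$ contributes $p_\mu^\perp\abar_\dagger$, and cyclically permuting $k$ tensor factors applies $\psi_k$.

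Now sum over the edge labels. The left side of the theorem becomes $\sum_G|\Aut(G)|^{-1}\sum_\sigma\omega(G,\sigma)$, where $G$ runs over connected unlabelled graphs and
\[
\omega(G,\sigma)=D_\Theta(\abar_\dagger)\sum_{x:I\to X^T}\ \prod_o\psi_{|o|}\big(w_{x(v)x(v')}+w_{x(v')x(v)}\big).
\]
Here $o$ runs over the orbits of edges, and $v,v'\in I$ are the orbits of the two ends of $o$. The graph with no edges accounts for the term $|X^T|\,\abar_\dagger$.

This weight is multiplicative over disjoint unions, and the weight of a cyclic pair with $k$ components is obtained by applying $\psi_k$. As in Proposition \ref{prop:GK}, the sum over all graphs is therefore $\Exp$ of the sum over connected graphs. Applying \eqref{eq:taylor} with one alphabet $u^x$ for each $x\in X^T$ gives
\[
\prod_{x\in X^T}\Exp(\abar_\dagger)(p+u^x)=\sum_\Theta\frac{D_\Theta(\abar_\dagger)}{z_\Theta}\sum_{x:I\to X^T}\ \prod_{v,j}\big(u_j^{x(v)}\big)^{m_j(\{v\})}.
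\]
Apply the exponential operator of the theorem in the variables $u^x$, and set them to zero. Each monomial becomes a sum over the matchings with no unmatched darts. A pair of length $j$ joining $v$ and $v'$ has weight $j\,\psi_j(w_{x(v)x(v')}+w_{x(v')x(v)})$, and the factor $j$ counts its lifts to a gluing. Gluings with a folded dart have $\omega=0$, because $w_{xx}=0$. By Lemma \ref{lem:orbit}, the result is the sum over all graphs. Taking $\Log$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Pr}]
Let $T$ act on $\PP^r$ with strictly increasing weights. Each $Y_\alpha$ is a torus of dimension $|L|-2$, so only the coordinate lines contribute. Thus $w_{xx'}=w$ for $x<x'$, and $w_{xx'}=0$ otherwise. Let $\Delta_w^x$ be $\Delta_w$ in the variables $p^x$. Let $\Delta_w^{\mathrm{tot}}$ be obtained from $\Delta_w$ by replacing each $\partial/\partial p_j$ with $\sum_x\partial/\partial p_j^x$. The operator in the exponent in Theorem \ref{thm:maps} equals $\Delta_w^{\mathrm{tot}}-\sum_x\Delta_w^x$. By the chain rule, $\Delta_w^{\mathrm{tot}}$ becomes $\Delta_w$ on setting $p^x=p$. The argument of $\Log$ is therefore
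\[
\exp(\Delta_w)\Big(\exp(\Delta_{-w})\Exp(\abar_\dagger)\Big)^{r+1}=\exp(\Delta_w)\Exp\big((r+1)\,\cF_{-w}(\abar_\dagger)\big).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BV} M. Borinsky and K. Vogtmann, \emph{The Euler characteristic of the moduli space of graphs}, arXiv:2301.01121.

\bibitem{BW} G. R. Brightwell and P. Winkler, \emph{Note on counting Eulerian circuits}, arXiv:cs/0405067.

\bibitem{CFGP} M. Chan, C. Faber, S. Galatius and S. Payne, \emph{The $S_n$-equivariant top weight Euler characteristic of $\M_{g,n}$}, arXiv:1904.06367.

\bibitem{CLMNS} U. \v{C}ibej, A. Li, I. Mikl\'os, S. Nasir and V. Srikanth, \emph{Constructing bounded degree graphs with prescribed degree and neighbor degree sequences}, arXiv:2109.12993.

\bibitem{Diaconu} A. Diaconu, \emph{Equivariant Euler characteristics of $\Mbar_{g,n}$}, arXiv:1803.08349.

\bibitem{GK} E. Getzler and M. Kapranov, \emph{Modular operads}, Compositio Math. 110 (1998).

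\bibitem{GeP} E. Getzler and R. Pandharipande, \emph{The Betti numbers of $\Mbar_{0,n}(r,d)$}, J. Algebraic Geom. 15 (2006).

\bibitem{Gorsky} E. Gorsky, \emph{The equivariant Euler characteristic of moduli spaces of curves}, Adv. Math. 250 (2014).

\bibitem{GrP} T. Graber and R. Pandharipande, \emph{Localization of virtual classes}, Invent. Math. 135 (1999).

\bibitem{GT} J. L. Gross and T. W. Tucker, \emph{Topological Graph Theory}, Wiley, 1987.

\bibitem{GLS} M. Gr\"otschel, L. Lov\'asz and A. Schrijver, \emph{The ellipsoid method and its consequences in combinatorial optimization}, Combinatorica 1 (1981).

\bibitem{HM} A. Hillebrand and C. McDiarmid, \emph{Colour degree matrices of graphs with at most one cycle}, Discrete Appl. Math. 209 (2016).

\bibitem{KSone} S. Kannan and T. D. Song, \emph{The $S_n$-equivariant Euler characteristic of $\Mbar_{1,n}(\PP^r,d)$}, arXiv:2412.12317.

\bibitem{KSlong} S. Kannan and T. D. Song, \emph{Graph enumeration for moduli spaces of curves and maps}, arXiv:2509.18298.

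\bibitem{KS} S. Kannan and T. D. Song, \emph{P\'olya enumeration, wreath product symmetric functions, and moduli spaces of curves}, arXiv:2602.22325.

\bibitem{Kontsevich} M. Kontsevich, \emph{Enumeration of rational curves via torus actions}, in The Moduli Space of Curves, Progr. Math. 129, Birkh\"auser, 1995.

\bibitem{Labelle} G. Labelle, \emph{Some new computational methods in the theory of species}, in Combinatoire \'enum\'erative, Lecture Notes in Math. 1234, Springer, 1986.

\bibitem{Macdonald} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{NW} C. St. J. A. Nash-Williams, \emph{Connected detachments of graphs and generalized Euler trails}, J. London Math. Soc. (2) 31 (1985).

\bibitem{Read} R. C. Read, \emph{The enumeration of locally restricted graphs (I)}, J. London Math. Soc. 34 (1959).

\bibitem{Wright} E. M. Wright, \emph{The number of connected sparsely edged graphs}, J. Graph Theory 1 (1977).

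\end{thebibliography}

\end{document}
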